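# Thermalization and irreversibility of a Hubbard ring under erasure at a single site

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo has argued that a local erasure $O$, inserted between forward and backward evolution, moves any non-equilibrium state $|\phi_0\rangle$ toward equilibrium. We prove a quantitative form of this statement for the two-species Hubbard ring with generic boundary twists, assuming no spectral or chaos hypothesis. At half filling and inverse-polynomially weak interaction, one phase flip on one site suffices: for every $|\phi_0\rangle$, the state $O(t)|\phi_0\rangle$ has macroscopically uniform density for most $t$ up to a time polynomial in the length. Without interaction this fails at all times. On odd rings, polynomially many erasures bring the Fock entropies and the interspecies entanglement entropy within $\ln2$ of their maxima on average. For generic interactions of any strength on rings of prime length, we obtain an exact contraction law and a polynomial bound on the number of erasures in the long-time limit.

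---

An isolated gas with an uneven density becomes uniform and stays so. Two features of this process should be kept apart. One is relaxation: forward evolution reaches equilibrium. The other is irreversibility: after a microscopic disturbance, reversing the Hamiltonian no longer restores the initial profile.

Guo [1,2] proposed to derive the second law from the latter feature, using the echo $|\phi_0'\rangle=O(t)|\phi_0\rangle$, where $O(t)=e^{iHt}Oe^{-iHt}$ and $O$ is local. Ref. [1] simulates a weakly interacting, half-filled Hubbard ring of six sites. Ref. [2] argues that each echo raises the entropy and that repeated echoes maximize it. That argument assumes that each stage flattens the amplitudes, and it gives no rate. It also replaces the one-site phase by random phases on all Fock states of one species.

Relaxation has been established rigorously in several models. Works [3–5] treat the density of free fermions, and works [6,7] add vanishingly small perturbations. All of them concern forward evolution.

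Less has been proved about echoes. Works [8,9] study observable echoes numerically or for random perturbations. For Haar-random evolution, the averaged echo is a mixture of the input and the maximally mixed state [10]. For translation-invariant Hamiltonians, out-of-time-order correlators are known to become small [11,12], but at infinite temperature, in the infinite-time average, and assuming nondegenerate energy gaps. Work [13] controls weakly interacting dynamics while it remains close to free dynamics. Generation of randomness by local driving or by kicks is studied in Refs. [14,15].

Three questions remain:

1. Can one erasure at one site have a macroscopic effect on every non-equilibrium state of a local Hamiltonian, within polynomial time?
2. How many erasures bring a pure state to maximal entropy?
3. What survives when interaction and hopping are comparable?

We answer them in this order. We know of no earlier affirmative answer to the first for a time-independent local Hamiltonian.

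We take the model of Refs. [1,2] on a ring of $L$ sites, writing $c$ and $d$ for the $\tau$ and $\upsilon$ fermions:

$$H=\sum_{j=0}^{L-1}\big(J_\tau c_j^\dagger c_{j+1}+J_\upsilon d_j^\dagger d_{j+1}+\text{h.c.}\big)+U\sum_j n_{j,\tau}n_{j,\upsilon}.\tag{1}$$

The hoppings are fixed, positive and possibly equal. The boundary conditions are $c_L=e^{iL\alpha_\tau}c_0$ and $d_L=e^{iL\alpha_\upsilon}d_0$. Species $\sigma$ has $N_\sigma=\nu_\sigma L$ particles, with $0<\nu_\sigma<1$. Put $D_\sigma=\binom{L}{N_\sigma}$ and $D=D_\tau D_\upsilon$. Equilibrium is measured by the following quantities.

- $P_\sigma$ projects onto the Fock states in which some interval $I$ has $|N_{I,\sigma}-\nu_\sigma|I||>\delta L$, for a given $\delta>0$.
- $S$, $S_\tau$ and $S_\upsilon$ are the Shannon entropies of the Fock-basis distribution and its two marginals, as in Ref. [2].
- $S_{\rm ent}$ is the entanglement entropy between the species.

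The erasure is $O=O_\tau O_\upsilon$, with $O_\sigma=e^{i\theta_\sigma n_{0,\sigma}}$. Define

$$z_\sigma=1-\nu_\sigma+\nu_\sigma e^{i\theta_\sigma},\qquad \lambda=|z_\upsilon|^2=1-4\nu_\upsilon(1-\nu_\upsilon)\sin^2(\theta_\upsilon/2).$$

Constants $C$ depend only on the hoppings. Exponents in $L^{O(1)}$ are absolute, and $A$ is a sufficiently large absolute constant. In Theorems 1 and 2, $L$ exceeds a threshold depending on the hoppings, and the twists are *admissible*. This condition, defined below, excludes a fraction at most $C/L$ of all twists.

**Theorem 1 (one erasure).** Let $0<|U|\le L^{-A}$, and let $t$ be uniform on $[0,|U|^{-5/2}]$. For every normalized $\phi_0$,

$$\mathbb E_t\big\|P_\tau\,[O(t)-z_\upsilon O_\tau(t)]\,\phi_0\big\|^2\le\eta:=C\delta^{-2}L^{-1/4}\ln^2L,\tag{2}$$

and likewise with the species exchanged. In particular:

(a) If $\theta_\tau=0$, then $\mathbb E_t\big|\langle P_\tau\rangle_{\phi_0'}-\lambda\langle P_\tau\rangle_{\phi_0}\big|\le\eta+2\sqrt\eta$.

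(b) If $\nu_\tau=\nu_\upsilon=1/2$ and $\theta_\tau=\theta_\upsilon=\pi$, then $\mathbb E_t\langle P_\sigma\rangle_{\phi_0'}\le\eta$ for both species.

The interaction is essential. At $U=0$, $O(t)$ acts on each species through a one-particle unitary $v$ with $\|v-1\|_1\le2$. It therefore changes any $N_{I,\sigma}$ by at most $4$ in operator norm, at every time. Exceptional times are also unavoidable. In case (b), $O(t)^2=1$, so an entropy gain starting from $\phi_0$ is a loss starting from $\phi_0'$.

For repeated erasure, let $\phi_n=O_n(t_n)\cdots O_1(t_1)\phi_0$, with $O_i=e^{i\theta_i n_{0,\upsilon}}$. The phases $\theta_i\in[0,2\pi)$ and times $t_i\in[0,T]$ are independent and uniform.

**Theorem 2 (repeated erasure).** Let $L$ be odd, $0<|U|\le L^{-A}$, $T=|U|^{-1/2}$ and $n\ge20L|U|^{-3}$. For every $\phi_0$,

$$\Big\|\mathbb E\,(|\phi_n\rangle\langle\phi_n|)^{\otimes2}-\frac{1+\mathrm{SWAP}}{D(D+1)}\Big\|_1\le D^{-2}.\tag{3}$$

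Each of the four deficits

$$\ln D-S,\quad \ln D_\tau-S_\tau,\quad \ln D_\upsilon-S_\upsilon,\quad \ln\min(D_\tau,D_\upsilon)-S_{\rm ent}$$

of the pure state $\phi_n$ has mean at most $\ln2$, and exceeds $y$ with probability at most $2e^{-y}$.

For $|U|=L^{-A}$, both theorems require only polynomial total time.

**Theorem 3 (any interaction strength).** Let $L\ge5$ be prime. For almost every $(J_\tau,J_\upsilon,U,\alpha_\tau,\alpha_\upsilon)$ and every $\phi_0$, the following hold.

(a) If $\theta_\tau=0$, the infinite-time average of $|\phi_0'\rangle\langle\phi_0'|$ is $\lambda|\phi_0\rangle\langle\phi_0|+(1-\lambda)\varrho$, where $\varrho$ is a stationary, translation-invariant state. Hence, at every site and for both species,

$$\overline{\langle n_{j,\sigma}\rangle_{\phi_0'}}-\nu_\sigma=\lambda\big(\langle n_{j,\sigma}\rangle_{\phi_0}-\nu_\sigma\big).$$

(b) The conclusions of Theorem 2 hold for all sufficiently large $T$ and all $n\ge C_UL^A$, where $C_U$ depends only on $U$ and the hoppings.

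*In the first step we put the Hamiltonian in normal form.* The momenta are $k\in\alpha_\tau+\frac{2\pi}L\mathbb Z$ and $p\in\alpha_\upsilon+\frac{2\pi}L\mathbb Z$, modulo $2\pi$. Their occupations are $a_k$ and $b_p$, and $|u\rangle$ with $u=(a,b)$ denotes the corresponding basis. Up to a constant, $H=K+UV$, where

$$K=\sum_k\epsilon_ka_k+\sum_p\epsilon'_pb_p,\qquad V=\frac1L\sum_{k,p,\,s\ne0}c^\dagger_{k+s}c_kd^\dagger_{p-s}d_p,$$

with $\epsilon_k=2J_\tau\cos k$ and $\epsilon'_p=2J_\upsilon\cos p$. Changing $u$ by $m$ changes $K$ by

$$\omega(m)=2J_\tau\operatorname{Re}\Sigma_\tau+2J_\upsilon\operatorname{Re}\Sigma_\upsilon,\qquad \Sigma_\tau=\sum_k m_ke^{ik},\quad\Sigma_\upsilon=\sum_p m_pe^{ip}.$$

The twists are *admissible* if $|\omega(m)|\ge\Delta:=L^{-20}$ whenever $m$ moves at most two particles of each species and $(\Sigma_\tau,\Sigma_\upsilon)\ne0$.

Most twists are admissible. A sum of two $L$th roots of unity has modulus $2\cos(\pi j/L)$, with $0\le j\le L/2$, and argument in $\frac\pi L\mathbb Z$. Two distinct such sums differ by at least $4/L^2$, so a nonzero $\Sigma_\sigma$ has modulus at least $4/L^2$. Its phase is uniform when $\alpha_\sigma$ is. Thus $|\omega(m)|<\Delta$ has probability at most $CL\sqrt\Delta$, and there are at most $L^8$ vectors $m$.

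We apply a Schrieffer–Wolff transformation [16]. Dividing each monomial of $V$ by its frequency $\omega$ gives an anti-Hermitian $G_1$ with $[K,G_1]=V$. Let $W=\frac12[G_1,V]$. Each monomial of $W$ conserves total momentum, and contains one bilinear of one species and two of the other.

Suppose such a monomial has $\Sigma_\tau=\Sigma_\upsilon=0$. Its single bilinear is then diagonal. For the other species, the two incoming values of $e^{ik}$ have the same sum and product as the two outgoing values, so the monomial is diagonal. Consequently $W=Z+[K,G_2]$, where $G_2$ is anti-Hermitian and $Z$ is the diagonal part of $W$:

$$Z(a,b)=\frac1{L^2}\sum_{k,p,\,s\ne0}\frac{a_k(1-a_{k+s})\,b_p(1-b_{p-s})}{w(k,p,s)},\tag{4}$$

$$w(k,p,s)=\epsilon_k-\epsilon_{k+s}+\epsilon'_p-\epsilon'_{p-s}.$$

The norms of $G_1$, $G_2$ and $Z$ are at most $L^{O(1)}$. With $G=UG_1+U^2G_2$, Taylor's formula gives

$$e^GHe^{-G}=E+R,\qquad E=K+U^2Z,\qquad\|R\|\le L^{O(1)}|U|^3.\tag{5}$$

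Hence $\|e^{-iHt}-e^{-iEt}\|\le L^{O(1)}(|U|+|U|^3t)$.

For $p\ne p'$ and $s=p-p'$, the coefficient of $b_pb_{p'}$ in (4) is $L^{-2}\sum_ka_k\,g(k;p,p')$, where

$$g(k;p,p')=\frac1{w(k-s,p,s)}-\frac1{w(k,p,s)}=\frac{J_\tau\cos k}{2\,\Pi(k;p,p')},\tag{6}$$

$$\Pi(k;p,p')=\prod_\pm\Big[J_\tau\sin\Big(k\pm\frac{p-p'}2\Big)-J_\upsilon\sin\frac{p+p'}2\Big].$$

This cubic term drives the irreversibility. We need to know that it does not separate into a function of $p$ plus a function of $p'$. For $q\in\frac{2\pi}L\mathbb Z$, nonzero modulo $2\pi$, put

$$g_{k,l}=g(k+q;\cdot)-g(k;\cdot)+g(l;\cdot)-g(l+q;\cdot),$$

$$\square f=f(p_1,p_1')-f(p_1,p_2')-f(p_2,p_1')+f(p_2,p_2').$$

**Lemma 1.** There is an absolute constant $A_1$ such that, for each such $q$, at most a fraction $C/L$ of the momentum sextuples $(k,l,p_1,p_2,p_1',p_2')$ satisfy $|\square g_{k,l}|<4L^{-A_1}$.

*Proof.* Multiplying $\square g_{k,l}$ by its sixteen bounded denominators $\Pi$ gives a trigonometric polynomial $\mathcal N$, of bounded degree, in $q$ and the six momenta. It suffices to bound $|\mathcal N|$ from below.

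At $p_1=p_1'=\pi/2$ and $p_2=p_2'=-\pi/2$, the function $\square g(k;\cdot)$ equals

$$h(k)=\frac{J_\tau\cos k}2\Big[\sum_\pm\frac1{(J_\tau\sin k\pm J_\upsilon)^2}+\frac2{J_\tau^2\cos^2k}\Big].$$

If $\mathcal N$ vanishes identically for some real $q$, then $h(k+q)-h(k)$ is constant. The constant is zero, because $h\to0$ as $\operatorname{Im}k\to\infty$. Since $h$ has the sign of $\cos k$, this forces $q\in2\pi\mathbb Z$.

The sum of the squared moduli of the Fourier coefficients of $\mathcal N$ in the six momenta is therefore a trigonometric polynomial in $q$, of bounded degree, vanishing only at $q=0$. So some coefficient has modulus at least $L^{-O(1)}$.

Now consider a one-variable polynomial $c\prod_{j=1}^r(z-z_j)$. Its coefficients are bounded by $|c|\prod_j(1+|z_j|)$. Among $L$ equally spaced points of the unit circle, at most one violates $|z-z_j|\ge(1+|z_j|)/(2L)$. At all but $r$ of these points, the modulus of the polynomial is thus at least $(2L)^{-r}$ times that of its largest coefficient. Applying this to the six variables in turn proves the lemma. ∎

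*In the second step we follow one erasure and prove Theorem 1.* Put $\widetilde O=O_\tau(O_\upsilon-z_\upsilon)$ and $\rho_q=L^{-1}\sum_kc^\dagger_{k+q}c_k$. The indicator of any interval has Fourier coefficients bounded by $v_q=1/(L|\sin(q/2)|)$, and $\sum_{q\ne0}v_q\le C\ln L$. All $\rho_q$ are diagonal in the position Fock basis, so Cauchy–Schwarz gives

$$P_\tau\le C\delta^{-2}\ln L\sum_{q\ne0}v_q\,\rho_q^\dagger\rho_q.$$

It therefore suffices to prove

$$\mathbb E_t\|\rho_q\widetilde O(t)\phi_0\|^2\le CL^{-1/4}\qquad(q\ne0).\tag{7}$$

Let $T=|U|^{-5/2}$. By (5), replacing $H$ by $E$ costs at most $L^{O(1)}|U|^{1/2}$. We have

$$O_\upsilon-z_\upsilon=\frac{e^{i\theta_\upsilon}-1}L\sum_{p\ne p'}d^\dagger_{p'}d_p,$$

and similarly for $\tau$. Hence $\widetilde O=\sum_ef_eM_e$. The monomial $M_e$, with $e=(\xi,p,p')$, moves one $\upsilon$ particle from $p$ to $p'$ and performs a possibly trivial $\tau$ move $\xi$. The coefficient $f_e$ depends only on $\xi$, and $\sum_\xi|f_e|^2\le20/L^2$.

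A nonzero vector is a chord of the unit circle in at most two ways. We can therefore split the moves $e$ into four classes, within each of which the pairs $(\Sigma_\tau,\Sigma_\upsilon)$ are distinct. By the triangle inequality it is enough to treat one class.

Write $\rho_q^\dagger\rho_q=L^{-2}\sum_{k,l}B_{kl}$, where $B_{kl}=c_l^\dagger c_{l+q}c^\dagger_{k+q}c_k$ changes the occupations by a vector $\mu$. The operator $M_{e'}(t)^\dagger B_{kl}M_e(t)$ maps $|u\rangle$ to zero or to $\pm e^{i\Omega t}|u+e+\mu-e'\rangle$. The time average of this phase has modulus at most $\min\{1,2/(T|\Omega|)\}$.

For $e\ne e'$, admissibility gives $|\Omega|\ge\Delta-4U^2\|Z\|\ge\Delta/2$. These terms contribute at most $L^{O(1)}/T$ in norm.

For $e=e'$ the kinetic energy cancels, and (6) gives

$$\begin{aligned}\Omega&=U^2\big[Z(u+e)-Z(u)-Z(u+e+\mu)+Z(u+\mu)\big]\\&=U^2L^{-2}\big[y_1(p)+y_2(p')+g_{k,l}(p,p')\big].\end{aligned}\tag{8}$$

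The functions $y_1,y_2$ depend on $u,\xi,k,l$. We need no information about them, and this makes the bound uniform over all states.

Fix $u,\xi,k,l$. Call a pair $(p,p')$ with nonzero matrix element *slow* if the last bracket in (8) has modulus below $L^{-A_1}$. Suppose there are $\beta L^2$ slow pairs. Two applications of Cauchy–Schwarz, as in the rectangle count of Ref. [17], give at least $\beta^4L^4$ quadruples for which all four pairs $(p_i,p_j')$ are slow. Since $\square$ annihilates $y_1+y_2$, each of them has $|\square g_{k,l}|<4L^{-A_1}$. If $F_{kl}$ denotes the fraction of quadruples with this last property, then $\beta\le F_{kl}^{1/4}$ for all $u$ and $\xi$.

The sum over $e=e'$ maps $|u\rangle$ to a multiple of $|u+\mu\rangle$. The norm of its time average is thus at most

$$20\Big(F_{kl}^{1/4}+\frac{2L^{2+A_1}}{TU^2}\Big).$$

By Lemma 1 and concavity, the average of $F_{kl}^{1/4}$ over $k,l$ is at most $CL^{-1/4}$. All other errors are at most $L^{O(1)}|U|^{1/2}$. This proves (7) for large $A$, and hence (2). Part (a) follows by expanding $\|P_\tau(z_\upsilon\phi_0+\widetilde O(t)\phi_0)\|^2$. Part (b) is the case $z_\tau=z_\upsilon=0$. ∎

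*In the third step we repeat the erasure and prove Theorem 2.* Let $X$ be a traceless operator on the symmetric subspace of two copies, with Hilbert–Schmidt norm $\|X\|_2=1$. Define the seminorm

$$\|B\|_X=\|[B\otimes1+1\otimes B,X]\|_2.$$

It vanishes on constants and satisfies

$$\|B\|_X\le4\|B\|,\qquad\|[B,B']\|_X\le4\|B\|\,\|B'\|_X+4\|B'\|\,\|B\|_X.\tag{9}$$

Write $\hat n=n_{0,\upsilon}$. It suffices to show that every such $X$ obeys

$$\mathbb E_t\|\hat n(t)\|_X^2\ge\kappa\tag{10}$$

with $\kappa=|U|^3$. Indeed, at fixed $t$ the phase average is the orthogonal projection onto operators commuting with $\hat n(t)\otimes1+1\otimes\hat n(t)$, whose eigenvalues are $0,1,2$. The two-copy channel is an average of these projections. By (10), its spectrum on traceless operators lies in $[0,1-\kappa/4]$. The left side of (3) is then at most $De^{-n\kappa/4}$. Since $D\le4^L$, this gives (3) for $n\ge20L/\kappa$.

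By (3), the mean collision probability of the Fock distribution is at most $2/D$. The mean purity of either species is at most $2/\min(D_\tau,D_\upsilon)$. Jensen's and Markov's inequalities give the claims for $S$ and $S_{\rm ent}$. Those for $S_\tau$ and $S_\upsilon$ follow from $S\le S_\tau+S_\upsilon$.

To prove (10), we reduce it to a classical spectral gap.

**Lemma 2.** Let $T_{uv}=|u\rangle\langle v|$ in any orthonormal basis. Let $c_{uv}\ge0$ be symmetric weights such that $\sum_{u\ne v}c_{uv}|y_u-y_v|^2\ge2\gamma\sum_u|y_u|^2$ whenever $\sum_uy_u=0$. Then

$$\sum_{u\ne v}c_{uv}\|T_{uv}\|_X^2\ge\gamma/2.$$

*Proof.* Decompose $X$ by its weight $m\in\mathbb Z^D$ under conjugation by diagonal unitaries. Different weights contribute orthogonally, so we may assume a single weight.

If $m\ne0$, the relation $[T_{uv},T_{vu}]=T_{uu}-T_{vv}$ gives $\|T_{vu}\|_X^2-\|T_{uv}\|_X^2=m_u-m_v$. Since $|m_u-m_v|\le4$ and $\sum_u m_u=0$, the sum is at least $\frac14\sum_{u<v}c_{uv}(m_u-m_v)^2\ge\gamma/2$.

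If $m=0$, then $X$ is diagonal, with entries $x(u,w)=x(w,u)$, and $\|T_{uv}\|_X^2\ge\sum_w|x(u,w)-x(v,w)|^2$. Apply the hypothesis for each $w$, followed by subadditivity of the variance on a product space. The sum is at least $\gamma\sum_{u,w}|x(u,w)-\bar x|^2$, where $\bar x$ is the mean. This is at least $\gamma$ because $X$ is traceless. ∎

Suppose (10) fails for some $X$. Call $B$ *small* if $\|B\|_X\le L^{O(1)}|U|^{1/2}$. Smallness survives sums of polynomially many terms and, by (9), boundedly many commutators of small operators of polynomial norm.

Let $\hat n^0(t)=e^{iKt}\hat ne^{-iKt}$. For $t\le T=|U|^{-1/2}$, Eq. (5) gives

$$\hat n(t)=\hat n^0(t)-U[G_1,\hat n^0(t)]+Ue^{iKt}[G_1,\hat n]e^{-iKt}+O(L^{O(1)}|U|^{3/2}).\tag{11}$$

Integrate (11) against $e^{-i\omega t}\chi(t)$, where $\chi$ is the density of a sum of three independent variables uniform on $[0,T/3]$. Since $\chi\le3/T$, the left side has seminorm at most $3|U|^{3/2}$. On the right, frequencies at distance at least $\Delta$ from $\omega$ are suppressed by the factor $(6/T\Delta)^3$. For odd $L$, distinct one-particle moves have distinct chords. The filter therefore isolates individual moves, with error $L^{O(1)}|U|^{3/2}$.

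Taking $\omega=\epsilon'_{p'}-\epsilon'_p$ shows that $d^\dagger_{p'}d_p$ is small for $p\ne p'$. By commutators, all one-body $\upsilon$ operators are small.

Only the third term of (11) has frequencies involving a $\tau$ move. The coefficient of $c^\dagger_{k+s}c_kd^\dagger_{p'}d_p$ in $[G_1,\hat n]$ is

$$L^{-2}\big[w(k,p,s)^{-1}-w(k,p'+s,s)^{-1}\big].$$

For $s\ne0$ and $p'\notin\{p,p-s\}$, the two denominators are bounded and differ by at least $\Delta$. So this monomial is small. Commuting it with one-body $\upsilon$ operators shows that $c_k^\dagger c_{k'}B$ is small for all $k\ne k'$ and all bounded traceless one-body $\upsilon$ operators $B$.

For distinct $k,k',k''$,

$$\sum_p\big[c_k^\dagger c_{k'}(b_p-\nu_\upsilon),\,c_{k'}^\dagger c_{k''}(b_p-\nu_\upsilon)\big]=L\nu_\upsilon(1-\nu_\upsilon)\,c_k^\dagger c_{k''}.$$

Hence the one-body $\tau$ operators are small. Another commutator gives $(a_k-a_{k'})(b_p-\nu_\upsilon)$, and therefore every $a_kb_p$ is small.

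Now let $\Phi=\exp(i\sum_{k,p}\psi_{kp}a_kb_p)$, with independent uniform phases, and let $M=c^\dagger_kc_{k'}d^\dagger_pd_{p'}$ with $k\ne k'$ and $p\ne p'$. Then

$$\|\Phi M\Phi^\dagger\|_X\le\|M\|_X+8\pi\sum_{k,p}\|a_kb_p\|_X,$$

so $\Phi M\Phi^\dagger$ is small. A transition $(a,b)\to(a',b')$ of $M$ acquires the character given by the matrix $a'\otimes b'-a\otimes b$. Row $k$ of this matrix is $b'$ and column $p$ is $a'$, so different transitions have different characters. Thus $\mathbb E\|\Phi M\Phi^\dagger\|_X^2$ is the sum of $\|T_{vu}\|_X^2$ over the transitions of $M$.

Summing over $M$ gives $\sum_{u\sim v}\|T_{uv}\|_X^2\le L^{O(1)}|U|$, where $u\sim v$ means that one particle of each species has moved. This graph is the tensor product of two Johnson graphs. Each factor is connected, regular and non-bipartite, with integer spectrum. The product is therefore connected with integer Laplacian spectrum, so $\gamma\ge1$. For large $A$ this contradicts Lemma 2. ∎

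*In the last step we remove the restriction on $U$.* This requires nondegenerate gaps, which we verify by continuing eigenvalues around complex level crossings.

**Lemma 3.** For prime $L\ge5$ and almost all parameters, the eigenvalue sums $E_u+E_v$ of $H$ are distinct for distinct unordered pairs $\{u,v\}$, with $u=v$ allowed.

*Proof.* Take $e^{i\alpha_\tau}$ and $e^{i\alpha_\upsilon}$ algebraically independent, and rescale so that $H=K_\tau+rK_\upsilon+UV$. As in Ref. [3], $K_\sigma$ separates the occupation patterns of species $\sigma$. Indeed, equal energies force $\Sigma_\sigma=0$ for the difference of the patterns. For prime $L$ that difference is then constant, hence zero.

The eigenvalues are thus analytic functions $E_u(r,U)$ on a connected complex neighbourhood of the line $U=0$ with finitely many points removed. Let $\mathcal R$ be the space of real vectors $y$ with $\sum_uy_uE_u\equiv0$. The product of all differences of pair sums is a polynomial in $(r,U)$, as in Ref. [12]. It suffices to exclude nonzero $y\in\mathcal R$ with at most four nonzero entries.

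Each term of $V$ belongs to a *collision* $e$ on the modes $(\bar k-h,\bar k+h,\bar p+h,\bar p-h)$, with $h=2\pi j/L$ and $1\le j<L/2$. The collision is *active* if these occupations are $1010$ or $0101$. Let $\Gamma_e$ exchange these two patterns and fix all others. We first show that $\Gamma_e\mathcal R=\mathcal R$.

The collision changes $K$ by $\pm4\sin h\,(\sin\bar k-r\sin\bar p)$. By algebraic independence, at $r_0=\sin\bar k/\sin\bar p$ the resonant collisions are exactly those with these midpoints. They involve disjoint modes.

Put $r=r_0+Ux$. Degenerate perturbation theory [18] gives eigenvalues $K(u)|_{r_0}+U\ell_u(x)+o(U)$, locally uniformly in complex $x$. The $\ell_u$ are the eigenvalues of $xK_\upsilon+V$ compressed to the eigenspaces of $K|_{r_0}$. This compression is a sum of independent two-level systems, so

$$\ell_u(x)=(\text{linear in }x)+\sum_{h\text{ active}}\pm\sqrt{4x^2\sin^2h\,\sin^2\bar p+L^{-2}}.$$

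We label the branches by $\ell_u(x)/x\to K_\upsilon(u)$ as $x\to\infty$. These slopes are distinct within each eigenspace, so its branches meet at only finitely many $x$. The values $\sin^2h$ are distinct too.

Take a loop based at a large $x_0$ that avoids these meeting points and encircles exactly one branch point, belonging to $e$. It permutes the $\ell_u$ by $\Gamma_e$, and for small $U$ it permutes the eigenvalues of $H$ in the same way. The labels agree with those of the $E_u$, because for large $x_0$ no levels cross as $V$ is switched off at fixed $r$. Analytic continuation preserves relations, so $\Gamma_e\mathcal R=\mathcal R$.

Next fix $e$, and consider the vectors $\zeta=|u\rangle-|\Gamma_eu\rangle$ with $e$ active on $u$. If $e'$ shares exactly one mode with $e$, then performing $e'$ deactivates $e$. Hence

$$(1-\Gamma_e)(1-\Gamma_{e'})\zeta=n_{e'}(\zeta)\,\zeta,\tag{12}$$

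where $n_{e'}(\zeta)$ counts the members of $\{u,\Gamma_eu\}$ on which $e'$ is active.

These eigenvalues determine $\zeta$ up to sign. Label the modes $\bar k+jh$ and $\bar p+jh$ by $j\in\mathbb Z_L$. For $3\le j\le L-2$, consider the collisions

$$(\tau:-1\to0,\ \upsilon:j\to j-1),\qquad(\tau:1\to0,\ \upsilon:j-1\to j).$$

Their eigenvalues are the indicators of $a_0=b_{j-1}\ne b_j$ and of $a_0=b_j\ne b_{j-1}$. The sums of these indicators determine the string $b_2,\dots,b_{L-2}$ up to complementation. The string has even length, so the parity of $N_\upsilon$ determines $b_0$. Exchanging the species determines $a_0$. The string itself is then fixed by the indicators if it is nonconstant, and by $N_\upsilon$ otherwise. The same holds for $a$.

Suppose $y\in\mathcal R$ and $y_u\ne y_{\Gamma_eu}$. A polynomial in the operators (12), applied to $(1-\Gamma_e)y$, isolates $\zeta$. Then $E_u\equiv E_{\Gamma_eu}$, which is false. So $y$ is invariant under every collision. Since $L$ is prime, each $u$ admits a collision with every nonzero momentum transfer, giving $L-1$ distinct neighbours. A nonzero $y$ therefore has at least $L\ge5$ nonzero entries. ∎

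*Proof of Theorem 3.* Now let $|u\rangle$ denote the exact eigenstates. The spectrum is simple, so they are eigenstates of the twisted translation. Thus $\langle u|n_{j,\sigma}|u\rangle=\nu_\sigma$, and $O_{uu}=z_\upsilon$ in part (a). By Lemma 3, the standard long-time calculation [11] gives

$$\overline{|\phi_0'\rangle\langle\phi_0'|}=\lambda|\phi_0\rangle\langle\phi_0|+\sum_{u\ne v}|O_{uv}|^2|\langle v|\phi_0\rangle|^2\,|u\rangle\langle u|.$$

This proves (a).

Similarly, as $T\to\infty$ the left side of (10) tends to $\sum_{u\ne v}|\hat n_{uv}|^2\|T_{uv}\|_X^2$, uniformly in $X$. By Lemma 2, it remains to bound $\varepsilon=\|[\hat n,Y]\|_2$ below by an inverse polynomial, for every traceless $Y$ commuting with $H$ and satisfying $\|Y\|_2=1$.

Call $B$ *controlled* if $\|[B,Y]\|_2\le C_UL^{O(1)}\varepsilon$. This property survives sums of polynomially many terms, products of boundedly many operators of polynomial norm, and products of polynomially many unitaries.

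The operator $H$ is controlled. So is every $n_{j,\upsilon}$, because $Y$ is translation invariant. Multiplying $H$ on both sides by occupation projectors for two adjacent sites isolates either $\upsilon$ hop on that bond. Every one-particle unitary is a product of $O(L^2)$ unitaries on adjacent sites. Hence all second-quantized $\upsilon$ unitaries are controlled, as is every $d_i^\dagger d_j$.

Subtract the $\upsilon$ kinetic energy from $H$, commute with $d_i^\dagger d_j$, and multiply by $d_j^\dagger d_i$. The result is

$$U(n_{i,\tau}-n_{j,\tau})\,n_{i,\upsilon}(1-n_{j,\upsilon}).$$

Averaging over permutations of the $\upsilon$ modes replaces the last two factors by $N_\upsilon(L-N_\upsilon)/[L(L-1)]\ge1/L$. So all $n_{j,\tau}$ are controlled, and as before so are all second-quantized $\tau$ unitaries.

The group $\mathrm U(L)\times\mathrm U(L)$ acts irreducibly on the particle-number sector. Its average of $Y$ therefore vanishes, which gives $1\le C_UL^{O(1)}\varepsilon$. Thus (10) holds with inverse-polynomial $\kappa$, proving (b). ∎

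The erasure mechanism proposed in Refs. [1,2] thus has a precise form. A one-site phase moves a single quasiparticle, and the interaction then shifts the frequencies of the others, so that the reversed evolution cannot refocus them. Such dephasing is familiar from localized systems [19]. Here it holds uniformly over all states of a clean model, including the integrable case $J_\tau=J_\upsilon$, and it is absent at $U=0$.

The results have limits. They concern one dimension and generic twists. Theorem 1 concerns the density profile, and one erasure does not relax the momentum distribution. The exponent $A$ is large and has not been optimized, and Theorem 3 gives no bound on the waiting time. Polynomial-time irreversibility at fixed $U$ remains open.
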